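\documentclass[orivec,envcountsect,envcountsame]{llncs}

\usepackage{amsmath,amssymb,stmaryrd}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\tr}[1]{\langle #1\rangle}
\newcommand{\cl}[1]{{#1}{\downarrow}}
\newcommand{\un}[2]{{#1}^{[#2]}}
\newcommand{\SP}{\mathsf{SP}}
\newcommand{\At}{\mathsf{At}}
\newcommand{\TBA}{\mathcal{T}_{\scriptscriptstyle\mathsf{BA}}}
\newcommand{\eqba}{\equiv_{\scriptscriptstyle\mathsf{BA}}}
\newcommand{\hyp}[1]{\mathsf{#1}}
\newcommand{\ltr}[1]{\mathtt{#1}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\then}{\mathbin{;}}

\title{Concurrent Kleene Algebra with Observations:\texorpdfstring{\\}{ }%
Completeness without Reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Concurrent Kleene Algebra with Observations (CKAO) is an equational theory of
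programs that combine parallelism with Boolean guards. Kapp\'e, Brunet, Silva,
Wagemaker and Zanasi proved that it is sound and complete for a model of closed
pomset languages, and that it is decidable. Their proof is a chain of
reductions, which rests on substantial theorems about bi-Kleene algebra, the
exchange law and sequential observations. We give a short direct proof of the
same result. It needs none of those theorems, nor the completeness of Kleene
algebra. The main point is that one finite set of terms suffices to split all
behaviours of a given term, both in sequence and in parallel. Completeness then
follows by structural induction, and the same induction yields a decision
procedure.
\end{abstract}

\section{Introduction}

Kleene algebra (KA)~\cite{conway,kozen} axiomatises choice, sequencing and
iteration. \emph{Concurrent Kleene algebra} (CKA)~\cite{hoare} adds a parallel
operator, tied to sequencing by the \emph{exchange law}, and replaces words by
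partially ordered words, or \emph{pomsets}. To express conditionals and loops
one also needs Boolean guards. Since another thread may act between two
consecutive guards, their conjunction should only be \emph{one} of the
behaviours of their sequential composition. This is the \emph{contraction law}
$p \wedge q \leq p \cdot q$ of Kleene algebra with observations
(KAO)~\cite{kao}.

Kapp\'e, Brunet, Silva, Wagemaker and Zanasi~\cite{ckao} combined these theories
into \emph{Concurrent Kleene Algebra with Observations} (CKAO). Their main
theorem says that two terms are provably equal exactly when they denote the same
closed pomset language, and that this can be decided.

Their proof removes the axioms layer by layer. The Boolean laws go first. An
analysis of pomset contexts then separates exchange from contraction. Exchange
is eliminated by the closure construction of~\cite{cka}, and contraction by
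lifting the construction of~\cite{kao} from words to pomsets. What remains is
bi-Kleene algebra, which is complete by a theorem of Laurence and
Struth~\cite{ls14} and decidable by, e.g.,~\cite{bps}. The method has since been
refined: Pous, Rot and Wagemaker~\cite{prw} give a modular proof for KAO, and
Mulder, Pous and Wagemaker~\cite{mpw} extend reductions to arbitrary signatures.
As far as we know, however, the existing routes to completeness of CKAO all pass
through the elimination of exchange and the completeness of bi-Kleene algebra.

We show that no axiom has to be eliminated. To prove $e \leq f$, we attach to
$f$ a finite set $F$ of terms, enough to describe the two halves of any
behaviour of any of its members. We say that a pomset \emph{represents} a term
$x$ if every member of $F$ that has this pomset as a behaviour is provably above
$x$. An induction on $e$ shows that $e$ lies below a finite sum of terms, each
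represented by a behaviour of $e$. If these finitely many behaviours are
behaviours of $f$, then $e \leq f$ is provable.

The argument has three parts.
\begin{itemize}
\item We define the behaviours, or \emph{traces}, of a term by one kind of map
between pomsets, which accounts for exchange, contraction and the Boolean laws
together (Section~\ref{sec:traces}).
\item We write down the set $F$ and prove its splitting property
(Section~\ref{sec:splitting}). This adapts the splitting relations
of~\cite{cka}.
\item We carry out the induction and deduce completeness and decidability
(Section~\ref{sec:completeness}). The case of the star adapts Kapp\'e's use of
transformation automata for KA~\cite{fmp}.
\end{itemize}

\noindent
A small example shows why exchange and contraction need not be separated. Let $o$
be the only primitive observation, and let
$f = (o \cdot \ltr{a}) \parallel (o \cdot \ltr{b})$. The two threads may observe
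$o$ in one and the same event, so $o \cdot (\ltr{a} \parallel \ltr{b})$ is a
trace of $f$. Cutting this trace after its first event cuts each thread after
its observation, and we obtain
\[
  o \cdot (\ltr{a} \parallel \ltr{b})
  \;\leq\; (o \parallel o) \cdot (\ltr{a} \parallel \ltr{b})
  \;\leq\; f .
\]
The second step is an instance of exchange, and is indifferent to the merging of
events. Contraction is needed only for $o \leq o \parallel o$, which concerns a
trace with a single event. The general proof divides the work in the same way.

Apart from elementary Boolean algebra, everything we use is proved below. The
proofs of two standard lemmas are in Appendix~\ref{app:proofs}.

\section{Preliminaries}\label{sec:prelim}

The syntax, axioms and semantics in this section are those of~\cite{ckao}.

\subsubsection{Pomsets and contexts.}
A \emph{pomset} over an alphabet is a finite poset whose elements, called
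\emph{events}, are labelled by letters, taken up to
isomorphism~\cite{gischer,grabowski}. We work with representatives throughout.
The empty pomset is written $1$, and a letter also denotes the one-event pomset
with that label. A \emph{restriction} of a pomset is a subset of its events with
the induced order and labels.

The parallel composition $U \parallel V$ is the disjoint union of $U$ and $V$.
The sequential composition $U \cdot V$ in addition puts each event of $U$ below
each event of $V$. \emph{The symbol $\circ$ always stands for either of these two
operators.} The \emph{series-parallel} pomsets are those generated from $1$ and
the letters by the two compositions. For sets of pomsets, or \emph{languages},
we put $L \circ K = \{U \circ V : U \in L,\ V \in K\}$ and
$L^* = \bigcup_{n \geq 0} L^n$, where powers are sequential.

A \emph{context} $C$ is a series-parallel pomset in which exactly one event
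carries a fresh label $\bullet$. The pomset $C[U]$ arises by replacing this event
with a copy of $U$, whose events are ordered against the rest of $C$ as the
replaced event was. If $U$ is series-parallel then so is $C[U]$: substitute an
expression for $U$ in an expression for $C$. We put $C[L] = \{C[U] : U \in L\}$.

\subsubsection{CKAO: syntax and semantics.}
Let $\Sigma$ be a possibly infinite set of \emph{actions}, and let $\TBA$,
disjoint from $\Sigma$, be the set of Boolean terms over a finite set $\Omega$.
We write $\eqba$ for Boolean equivalence. The set $\At$ of \emph{atoms} consists
of the truth assignments to $\Omega$, each identified with the conjunction of
literals that describes it. Every $p \in \TBA$ is equivalent to the disjunction
of the atoms that make it true.

From now on a \emph{letter} is an element $\ell$ of $\Sigma \cup \TBA$, and $\SP$
is the set of series-parallel pomsets over these letters. The \emph{terms} are
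given by
\[
  e, f ::= 0 \mid 1 \mid \ell \mid e + f \mid e \cdot f \mid e \parallel f
  \mid e^* ,
\]
and each denotes a language $\sem{e} \subseteq \SP$:
\begin{align*}
  \sem{0} &= \emptyset & \sem{1} &= \{1\} & \sem{\ell} &= \{\ell\} \\
  \sem{e + f} &= \sem{e} \cup \sem{f} &
  \sem{e \circ f} &= \sem{e} \circ \sem{f} & \sem{e^*} &= \sem{e}^* .
\end{align*}
The set $\hyp{obs}$ of \emph{hypotheses} is the union of the following four sets
of inequations, where $p, q$ range over $\TBA$, $e, f, g, h$ range over terms, and
an equation abbreviates two inequations:
\begin{align*}
  \hyp{bool} &= \{p = q : p \eqba q\} &
  \hyp{glue} &= \{0 = \bot\} \cup \{p + q = p \vee q\} \\
  \hyp{contr} &= \{p \wedge q \leq p \cdot q\} &
  \hyp{exch} &= \{(e \parallel f) \cdot (g \parallel h)
                  \leq (e \cdot g) \parallel (f \cdot h)\} .
\end{align*}

\begin{definition}[Provability]
Write $e \leqq f$ for $e + f \equiv f$, where $\equiv$ is the least congruence on
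terms such that $(+, \cdot, 0, 1)$ obeys the laws of idempotent semirings,
$(+, \parallel, 0, 1)$ obeys those of commutative idempotent semirings,
$e \leqq f$ holds for each hypothesis $e \leq f$, and
\begin{gather*}
  1 + e \cdot e^* \equiv e^* \equiv 1 + e^* \cdot e \\
  e + f \cdot g \leqq g \implies f^* \cdot e \leqq g
  \qquad\quad
  e + f \cdot g \leqq f \implies e \cdot g^* \leqq f .
\end{gather*}
\end{definition}

We call the two implications the \emph{fixpoint rules}. As usual, $\leqq$ is a
partial order up to $\equiv$, sums are least upper bounds, and every operator is
monotone.

\begin{definition}[Closure]
A language $L$ is \emph{closed} if $C[\sem{f}] \subseteq L$ implies
$C[\sem{e}] \subseteq L$, for every hypothesis $e \leq f$ and every context $C$.
The least closed language containing $L$ is written $\cl{L}$.
\end{definition}

The CKAO semantics of $e$ is $\cl{\sem{e}}$. In~\cite{ckao}, our $\equiv$ and
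$\downarrow$ are written $\equiv^{\hyp{obs}}$ and $\downarrow^{\hyp{obs}}$.

We need two standard facts, both proved in Appendix~\ref{app:proofs}. The first
is the easy half of the main theorem~\cite{dkpp,ckao}.

\begin{lemma}[Soundness]\label{lem:sound}
If $e \equiv f$, then $\cl{\sem{e}} = \cl{\sem{f}}$. In particular, $e \leqq f$
implies $\sem{e} \subseteq \cl{\sem{f}}$.
\end{lemma}

The second says that a finite matrix of terms has a star~\cite{conway,kozen}.

\begin{lemma}\label{lem:matrix}
Let $Q$ be a finite set and $A$ a $Q \times Q$ matrix of terms. There is a
$Q \times Q$ matrix $B$ of terms with the following properties.
\begin{enumerate}
\item[(i)] For all $q, r, s$ we have $1 \leqq B_{q,q}$, $A_{q,r} \leqq B_{q,r}$
and $B_{q,r} \cdot B_{r,s} \leqq B_{q,s}$.
\item[(ii)] If terms $(z_q)_{q \in Q}$ satisfy $A_{q,r} \cdot z_r \leqq z_q$ for
all $q, r$, then they satisfy $B_{q,r} \cdot z_r \leqq z_q$ for all $q, r$.
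\end{enumerate}
\end{lemma}

\section{Traces}\label{sec:traces}

The hypotheses allow us to do three things to a pomset: add order, merge
observations, and replace an observation by an atom that makes it true. We
describe all three with one map.

Let $\Gamma = \Sigma \cup \At$. We say that $c \in \Gamma$ \emph{satisfies} a
letter $\ell$, written $c \models \ell$, if $c$ and $\ell$ are the same action, or
if $c$ is an atom and $\ell$ is a Boolean term true under $c$. By $\hyp{bool}$ and
$\hyp{glue}$, every letter is a finite sum:
\begin{equation}\label{eq:letter}
  \ell \equiv \sum\nolimits_{c \models \ell} c .
\end{equation}

\begin{definition}[Folding, trace]
Let $V$ be a pomset, and $U$ a pomset over $\Gamma$. A \emph{folding} of $V$ onto
$U$ is an order-preserving surjection $\varphi$ from the events of $V$ to those
of $U$, such that the label of $\varphi(s)$ always satisfies the label of $s$,
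and each event labelled by an action has just one preimage.

A \emph{trace} of $e$ is a pomset over $\Gamma$ onto which some $V \in \sem{e}$
folds. We write $\tr{e}$ for the set of traces of $e$.
\end{definition}

Here ``order-preserving'' means that $s \leq s'$ implies
$\varphi(s) \leq \varphi(s')$. Traces are not required to be series-parallel.
Since foldings can be placed side by side, we have
\begin{equation}\label{eq:traces}
  \tr{e} \cup \tr{f} = \tr{e + f}
  \qquad\text{and}\qquad
  \tr{e} \circ \tr{f} \subseteq \tr{e \circ f} .
\end{equation}

The next lemma is all that the completeness proof needs to know about closure.

\begin{lemma}\label{lem:closure}
If $\sem{e} \subseteq \cl{\sem{f}}$, then $\tr{e} \subseteq \tr{f}$.
\end{lemma}
\begin{proof}
Fix a pomset $U$ over $\Gamma$, and let $L$ consist of the pomsets that do
\emph{not} fold onto $U$. It suffices to show that $L$ is closed. Indeed, if
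$U \notin \tr{f}$ then $\sem{f} \subseteq L$, whence
$\sem{e} \subseteq \cl{\sem{f}} \subseteq L$ and $U \notin \tr{e}$.

We argue by contraposition. Let $g \leq h$ be a hypothesis, $C$ a context,
$X \in \sem{g}$, and $\varphi$ a folding of $C[X]$ onto $U$. We must find
$Y \in \sem{h}$ such that $C[Y]$ folds onto $U$.
\begin{itemize}
\item For $\hyp{bool}$ and $\hyp{glue}$, both $\sem{g}$ and $\sem{h}$ are sets of
Boolean letters, and an atom satisfies a member of one exactly when it satisfies
a member of the other. Thus $X$ is a single event $s$, and the label of
$\varphi(s)$ satisfies some $Y \in \sem{h}$. The same map $\varphi$ folds $C[Y]$
onto $U$.
\item For $\hyp{contr}$, $X$ is a single event $s$ labelled $p \wedge q$, so the
label of $\varphi(s)$ is an atom satisfying $p$ and $q$. Take $Y = p \cdot q$,
send both its events to $\varphi(s)$, and use $\varphi$ on the other events.
\item For $\hyp{exch}$, we have
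$X = (X_1 \parallel X_2) \cdot (X_3 \parallel X_4)$ with
$Y = (X_1 \cdot X_3) \parallel (X_2 \cdot X_4)$ in $\sem{h}$. Now $C[Y]$ has the
events and labels of $C[X]$, and its order is contained in that of $C[X]$. Again
$\varphi$ folds $C[Y]$ onto $U$. \qed
\end{itemize}
\end{proof}

Traces with at most one event can be read as terms, and are easy to account for
axiomatically. This is the one place where we derive anything from contraction.

\begin{lemma}\label{lem:small}
If $c \in \Gamma \cup \{1\}$ and $c \in \tr{e}$, then $c \leqq e$.
\end{lemma}
\begin{proof}
Let $V \in \sem{e}$ fold onto $c$. Then $V$ is empty exactly when $c = 1$, and
every non-empty restriction of $V$ also folds onto $c$. We use induction on $e$.
Constants and sums are immediate, and letters follow from~\eqref{eq:letter}.

If $e = e_0^*$, then either $c = 1 \leqq e$, or $V$ has a non-empty factor in
$\sem{e_0}$, in which case $c \leqq e_0 \leqq e$ by induction.

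If $e = e_0 \circ e_1$, write $V = V_0 \circ V_1$ with $V_i \in \sem{e_i}$. By
induction, $1 \leqq e_i$ if $V_i$ is empty, and $c \leqq e_i$ otherwise. This
gives $c \leqq e$ unless both $V_i$ are non-empty. In that case
$c \circ c \leqq e$, and $c$ is an atom because it has several preimages. We
conclude using
\[
  c \equiv c \wedge c \leqq c \cdot c
    \equiv (c \parallel 1) \cdot (1 \parallel c)
    \leqq (c \cdot 1) \parallel (1 \cdot c) \equiv c \parallel c ,
\]
which shows that $c \leqq c \circ c$ for both operators. \qed
\end{proof}

For decidability we use the \emph{$n$-th unrolling} $\un{e}{n}$ of $e$. It is
defined by $\un{(e^*)}{n} = (1 + \un{e}{n})^n$, leaving letters and constants
alone and commuting with the other operators. Clearly
$\sem{\un{e}{n}} \subseteq \sem{e}$, and hence $\tr{\un{e}{n}} \subseteq \tr{e}$.

\begin{lemma}\label{lem:member}
The set $\tr{\un{e}{n}}$ is finite and computable from $e$ and $n$. It contains
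every trace of $e$ with at most $n$ events. Hence $U \in \tr{e}$ is decidable.
\end{lemma}
\begin{proof}
As $\un{e}{n}$ has no star, $\sem{\un{e}{n}}$ is finite and computable. A pomset
$V$ folds only onto pomsets that are no larger and whose labels are atoms or
labels of $V$. So there are finitely many maps to inspect, which proves the first
claim.

Next, if $V \in \sem{e}$ and $T$ is a set of at most $n$ events of $V$, then some
restriction of $V$ that contains $T$ lies in $\sem{\un{e}{n}}$. This follows by
induction on $e$. For a star, discard the factors that miss $T$ and apply the
induction hypothesis to the at most $n$ others; the remaining cases are
immediate. Given a folding of $V$ onto a pomset $U$ with at most $n$ events, let
$T$ contain one preimage of each event of $U$. Any restriction of $V$ that
contains $T$ still folds onto $U$, so $U \in \tr{\un{e}{n}}$. \qed
\end{proof}

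\section{Splitting terms}\label{sec:splitting}

When a trace of $f$ is a composition of two pomsets, we want terms for the two
halves whose composition is provably below $f$. We also want to split those terms
in turn, without ever leaving a finite set. The following set will do.

\begin{definition}[Fragments]
The finite set $F(f)$ of \emph{fragments} of $f$ is given by $F(f) = \{1, f\}$ if
$f$ is a constant or a letter, and otherwise by
\begin{align*}
  F(f_0 + f_1) &= F(f_0) \cup F(f_1) \cup \{f_0 + f_1\} \\
  F(f_0 \circ f_1) &= F(f_0) \cup F(f_1) \cup
      \{h \circ k : h \in F(f_0),\ k \in F(f_1)\} \\
  F(f_0^*) &= F(f_0) \cup \{f_0^*\} \cup
      \{h \cdot f_0^* \cdot k : h, k \in F(f_0)\} .
\end{align*}
\end{definition}

Note that $F(f)$ always contains $1$ and $f$. We first split the pomsets in the
plain semantics of a fragment.

\begin{definition}[Cut]
Let $V_0$ and $V_1$ be the restrictions of $V$ to two complementary sets of
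events. The pair $(V_0, V_1)$ is a \emph{$\cdot$-cut} of $V$ if no event of $V_1$
is below an event of $V_0$. It is a \emph{$\parallel$-cut} if no event of $V_1$ is
comparable to an event of $V_0$.
\end{definition}

A $\circ$-cut of $V$ induces a $\circ$-cut of every restriction of $V$.

\begin{lemma}\label{lem:cut}
Let $g \in F(f)$, and let $(V_0, V_1)$ be a $\circ$-cut of some $V \in \sem{g}$.
There are $g_0, g_1 \in F(f)$ with $V_0 \in \sem{g_0}$, $V_1 \in \sem{g_1}$ and
$g_0 \circ g_1 \leqq g$.
\end{lemma}
\begin{proof}
We use induction on $f$. If $V_0$ or $V_1$ is empty, take $(1, g)$ or $(g, 1)$.
This settles constants and letters. Assume from now on that both are non-empty.
By induction, we may also assume that $g$ is not a fragment of an immediate
subterm of $f$.

\smallskip\noindent
\emph{Sum.} Here $g = f_0 + f_1$, so $V \in \sem{f_i}$ for some $i$. Apply the
induction hypothesis to $f_i$, and use $f_i \leqq g$.

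\smallskip\noindent
\emph{Parallel composition.} Here $g = h \parallel k$ with $h \in F(f_0)$ and
$k \in F(f_1)$, and $V = X \parallel Y$ with $X \in \sem{h}$ and $Y \in \sem{k}$.
For the induced cuts of $X$ and $Y$, the induction hypothesis gives
$h_0 \circ h_1 \leqq h$ and $k_0 \circ k_1 \leqq k$. Put
$g_i = h_i \parallel k_i \in F(f)$. Then $V_i \in \sem{g_i}$, and
\[
  (h_0 \parallel k_0) \circ (h_1 \parallel k_1)
  \leqq (h_0 \circ h_1) \parallel (k_0 \circ k_1) \leqq g .
\]
The first step is exchange if $\circ$ is sequential, and associativity and
commutativity otherwise.

\smallskip\noindent
\emph{Sequential composition and star.} If $f = f_0 \cdot f_1$, then
$g = h \cdot k$ and $V = X \cdot Y$. If $f = f_0^*$, then, treating $f$ itself as
$1 \cdot f \cdot 1$, we have $g = h \cdot f \cdot k$ and
$V = X \cdot Z_1 \cdots Z_n \cdot Y$ with $n \geq 0$. In both cases
$X \in \sem{h}$, $Z_j \in \sem{f_0}$ and $Y \in \sem{k}$. So each factor of $V$
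comes with a term, $h$, $f_0$ or $k$, to which the induction hypothesis applies.

Suppose we have a $\parallel$-cut. Pick one event on each side. These are
incomparable, so they lie in the same factor; let $t$ be its term. An event in
another factor would be comparable to both, and so could be on neither side.
Hence the other factors are empty, and $V \in \sem{t}$. By Lemma~\ref{lem:small},
$1 \leqq h$ if $X$ is empty and $1 \leqq k$ if $Y$ is empty. Together with
$1 + f_0 \leqq f_0^*$, this gives $t \leqq g$. The induction hypothesis for $t$
finishes this case.

Suppose we have a $\cdot$-cut. Consider the last factor that meets $V_0$, and let
$t$ be its term. All earlier factors lie within $V_0$, and all later ones within
$V_1$. For the induced cut of this factor, the induction hypothesis gives
$t_0 \cdot t_1 \leqq t$. We choose $(g_0, g_1)$ according to which factor it is:
\[
\renewcommand{\arraystretch}{1.25}
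\begin{array}{c@{\quad}|@{\quad}c@{\qquad}c}
  \text{factor} & g = h \cdot k & g = h \cdot f \cdot k \\ \hline
  X   & (t_0,\ t_1 \cdot k) & (t_0,\ t_1 \cdot f \cdot k) \\
  Z_j &                     & (h \cdot f \cdot t_0,\ t_1 \cdot f \cdot k) \\
  Y   & (h \cdot t_0,\ t_1) & (h \cdot f \cdot t_0,\ t_1)
\end{array}
\]
In every entry, $g_i \in F(f)$ and $V_i \in \sem{g_i}$. Finally,
$g_0 \cdot g_1 \leqq g$ follows from $t_0 \cdot t_1 \leqq t$, using
$f_0^* \cdot f_0 \cdot f_0^* \leqq f_0^*$ in the middle row. \qed
\end{proof}

The version for traces follows by taking preimages.

\begin{corollary}[Splitting]\label{cor:split}
If $g \in F(f)$ and $U_0 \circ U_1 \in \tr{g}$, then there are
$g_0, g_1 \in F(f)$ with $U_0 \in \tr{g_0}$, $U_1 \in \tr{g_1}$ and
$g_0 \circ g_1 \leqq g$.
\end{corollary}
\begin{proof}
Let $\varphi$ fold $V \in \sem{g}$ onto $U_0 \circ U_1$, and let $V_i$ be the
restriction of $V$ to the preimage of $U_i$. Then $V_i$ folds onto $U_i$. Since
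$\varphi$ preserves order, $(V_0, V_1)$ is a $\circ$-cut of $V$, and
Lemma~\ref{lem:cut} applies. \qed
\end{proof}

\section{Completeness and decidability}\label{sec:completeness}

Fix a term $f$, and let $F = F(f)$ and $N = 2^{|F|^2}$. We are interested in terms
that can be compared with the members of $F$ by looking at a single pomset.

\begin{definition}[Representation]
A pomset $U$ over $\Gamma$ \emph{represents} a term $x$ if, for every $g \in F$,
$U \in \tr{g}$ implies $x \leqq g$.
\end{definition}

\begin{example}
Let $f = (\ltr{a} \cdot \ltr{a})^*$. Up to $\equiv$, the fragments that have
$\ltr{a}^4$ as a trace are $f$, $\ltr{a}^2 \cdot f$ and $\ltr{a}^4 \cdot f$. Hence
the pomset $\ltr{a}^4$ represents the term $\ltr{a}^4 \cdot f$.
\end{example}

\paragraph{First step: compositions.}
Lemma~\ref{lem:small} says that each $c \in \Gamma \cup \{1\}$ represents itself.
Splitting takes care of both kinds of composition.

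\begin{lemma}\label{lem:product}
If $U_0$ represents $x_0$ and $U_1$ represents $x_1$, then $U_0 \circ U_1$
represents $x_0 \circ x_1$.
\end{lemma}
\begin{proof}
Let $U_0 \circ U_1 \in \tr{g}$ with $g \in F$, and take $g_0, g_1$ from
Corollary~\ref{cor:split}. Then $x_i \leqq g_i$, so
$x_0 \circ x_1 \leqq g_0 \circ g_1 \leqq g$. \qed
\end{proof}

\paragraph{Second step: iteration.}
A star gives rise to infinitely many products. As in~\cite{fmp}, we group them by
the relation they induce on a finite set, here $F$.

\begin{lemma}\label{lem:star}
Let $I$ be finite, let $U_i$ represent $x_i$ for each $i \in I$, and let
$x = \sum_{i} x_i$. Then $x^*$ is provably below a finite sum of terms, each
represented by a pomset $U_{i_1} \cdots U_{i_n}$ with $0 \leq n < N$.
\end{lemma}
\begin{proof}
Let $R_i = \{(g, h) \in F \times F : x_i \cdot h \leqq g\}$. For a word
$w = i_1 \ldots i_n$ over $I$, put $U_w = U_{i_1} \cdots U_{i_n}$ and
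$R_w = R_{i_1} \then \cdots \then R_{i_n}$, composing relations from left to
right. The empty word gives $1$ and the identity relation $\id$. The set $Q$ of
all relations $R_w$ has at most $N$ elements. Each is $R_w$ for some $w$ of length
less than $N$, since the prefixes of a shortest such $w$ give distinct relations.

Apply Lemma~\ref{lem:matrix} to the $Q \times Q$ matrix
\[
  A_{R,S} = \sum \{x_i : R \then R_i = S\}
\]
to obtain $B$, and put $y_R = B_{\id,R}$ and $y = \sum_{R \in Q} y_R$. By
Lemma~\ref{lem:matrix}(i), $1 \leqq y_\id$ and
$y_R \cdot x_i \leqq y_{R \then R_i}$. Hence $1 + y \cdot x \leqq y$, and
$x^* \leqq y$ by a fixpoint rule. It remains to show that $U_w$ represents
$y_{R_w}$. We use two claims.

\smallskip\noindent
(a) \emph{If $R \in Q$ and $(g, h) \in R$, then $y_R \cdot h \leqq g$.}

Fix $g$, and let $z_R = \sum \{h : (g, h) \in R\}$ for each $R \in Q$. If
$(g, h) \in R \then R_i$, then $x_i \cdot h \leqq k$ for some $k$ with
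$(g, k) \in R$. Thus $x_i \cdot z_{R \then R_i} \leqq z_R$, and so
$A_{R,S} \cdot z_S \leqq z_R$ for all $R, S$. Lemma~\ref{lem:matrix}(ii) now gives
$y_R \cdot z_R \leqq z_\id \equiv g$.

\smallskip\noindent
(b) \emph{If $g \in F$ and $U_w \in \tr{g}$, then $(g, h) \in R_w$ for some $h$
with $1 \leqq h$.}

We use induction on $w$. If $w$ is empty, take $h = g$ and use
Lemma~\ref{lem:small}. If $w = iv$, Corollary~\ref{cor:split} gives
$g_0, g_1 \in F$ with $U_i \in \tr{g_0}$, $U_v \in \tr{g_1}$ and
$g_0 \cdot g_1 \leqq g$. As $U_i$ represents $x_i$, we have $x_i \leqq g_0$, so
$(g, g_1) \in R_i$. Now apply the induction hypothesis to $v$ and $g_1$.

\smallskip\noindent
Finally, let $U_w \in \tr{g}$ with $g \in F$. Taking $h$ from (b), we get
$y_{R_w} \leqq y_{R_w} \cdot h \leqq g$ by (a). \qed
\end{proof}

\paragraph{Third step: arbitrary terms.}
We now have every case of the induction.

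\begin{lemma}\label{lem:cover}
For every term $e$ there are finitely many terms $x_i$, each represented by a
pomset in $\tr{\un{e}{N}}$, such that $e \leqq \sum_i x_i$.
\end{lemma}
\begin{proof}
We use induction on $e$. For $0$ take the empty sum, for $1$ take $1$, and for a
letter take the sum~\eqref{eq:letter}. These summands are traces of $e$, and they
represent themselves.

For $e_0 + e_1$, add the sums for $e_0$ and $e_1$. For $e_0 \circ e_1$, compose
them, distribute, and apply Lemma~\ref{lem:product}. In both cases the
representing pomsets lie in $\tr{\un{e}{N}}$ by~\eqref{eq:traces}.

For $e_0^*$, apply Lemma~\ref{lem:star} to the sum for $e_0$, and use monotonicity
of the star. A sequential product of fewer than $N$ traces of $e_0^{[N]}$ is a
trace of $(1 + e_0^{[N]})^N$, again by~\eqref{eq:traces}. \qed
\end{proof}

\paragraph{Last step: the theorem.}
Taking $g = f$ in the definition of representation gives a finite test for
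provability.

\begin{proposition}\label{prop:main}
For all terms $e$ and $f$, with $N = 2^{|F(f)|^2}$, the following are equivalent:
\[
  \text{(i) } e \leqq f \qquad\quad
  \text{(ii) } \sem{e} \subseteq \cl{\sem{f}} \qquad\quad
  \text{(iii) } \tr{\un{e}{N}} \subseteq \tr{f} .
\]
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:sound}, (i) implies (ii). By Lemma~\ref{lem:closure} and
$\tr{\un{e}{N}} \subseteq \tr{e}$, (ii) implies (iii). Assume (iii), and take the
terms $x_i$ of Lemma~\ref{lem:cover}. Each is represented by a trace of $f$. Since
$f \in F(f)$, we get $x_i \leqq f$, and therefore
$e \leqq \sum_i x_i \leqq f$. \qed
\end{proof}

The main theorem of~\cite{ckao} follows.

\begin{theorem}[Soundness, completeness and decidability of CKAO]
Let $e$ and $f$ be terms.
\begin{enumerate}
\item[(i)] $e \equiv f$ holds if and only if $\cl{\sem{e}} = \cl{\sem{f}}$.
\item[(ii)] There is an algorithm that decides, given $e$ and $f$, whether
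$\cl{\sem{e}} = \cl{\sem{f}}$.
\end{enumerate}
\end{theorem}
\begin{proof}
The closures agree exactly when $\sem{e} \subseteq \cl{\sem{f}}$ and
$\sem{f} \subseteq \cl{\sem{e}}$. The first claim is thus
Proposition~\ref{prop:main}, applied in both directions. For the second, it
suffices to decide condition (iii) of that proposition. By
Lemma~\ref{lem:member}, we can list the finite set $\tr{\un{e}{N}}$ and test each
of its elements for membership in $\tr{f}$. \qed
\end{proof}

\section{Discussion}

The proof in~\cite{ckao} translates each term into one whose plain semantics is
already closed under exchange and contraction. It must therefore build such terms,
check that the two constructions are compatible, and invoke a completeness theorem
for the target. Our proof only asks for \emph{inequalities} between fragments, and
there the extra axioms help. Exchange is exactly what splits a parallel term
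sequentially, in one line of Lemma~\ref{lem:cut}. Contraction disappears from
splitting altogether, because merged events lie on the same side of every cut that
comes from a trace.

The argument also reproves the completeness of CKA~\cite{cka,ls17}. For terms
without observations, foldings are the usual subsumption maps, and the derivation
built in Section~\ref{sec:completeness} uses no hypothesis other than exchange.

Several ingredients come from earlier work. Foldings extend
subsumption~\cite{gischer,grabowski}, and surjections between pomsets are used to
describe contraction in~\cite{cnetkat}. Sequential and parallel splittings of terms
appear in~\cite{cka}, where they serve to construct closed terms.
Lemma~\ref{lem:cut} is a variant that keeps both kinds of splitting inside one
explicit finite set, in the manner of partial derivatives~\cite{antimirov}.
Dividing pomsets into finitely many classes is central to~\cite{lw,ls17}. The
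closest relative of Section~\ref{sec:completeness} is Kapp\'e's proof~\cite{fmp} of
Palka's finite model property for KA~\cite{palka}, from which we take the idea of
solving a linear system indexed by relations on a finite set of terms. What we add
is the notion of representation. It lets us apply that idea to one star at a time,
with arbitrary concurrent terms in the role of letters.

The direct proof does not replace the general theory of hypotheses
in~\cite{ckao,mpw,prw}, which has other applications. Nor is our decision procedure
meant to be efficient, since $N$ is very large. It would be interesting to find
smaller sets of fragments, and to see whether the method extends to partial
observations~\cite{pocka}.

\begin{thebibliography}{99}

\bibitem{antimirov}
Valentin Antimirov.
Partial derivatives of regular expressions and finite automaton constructions.
\emph{Theor. Comput. Sci.}, 155(2):291--319, 1996.

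\bibitem{bps}
Paul Brunet, Damien Pous, and Georg Struth.
On decidability of concurrent Kleene algebra.
In \emph{CONCUR}, pages 28:1--28:15, 2017.

\bibitem{conway}
John H. Conway.
\emph{Regular Algebra and Finite Machines}.
Chapman and Hall, 1971.

\bibitem{dkpp}
Amina Doumane, Denis Kuperberg, Damien Pous, and Pierre Pradic.
Kleene algebra with hypotheses.
In \emph{FoSSaCS}, pages 207--223, 2019.

\bibitem{gischer}
Jay L. Gischer.
The equational theory of pomsets.
\emph{Theor. Comput. Sci.}, 61:199--224, 1988.

\bibitem{grabowski}
Jan Grabowski.
On partial languages.
\emph{Fundam. Inform.}, 4(2):427--498, 1981.

\bibitem{hoare}
Tony Hoare, Bernhard M\"oller, Georg Struth, and Ian Wehrman.
Concurrent Kleene algebra.
In \emph{CONCUR}, pages 399--414, 2009.

\bibitem{fmp}
Tobias Kapp\'e.
An elementary proof of the FMP for Kleene algebra.
\emph{Fundam. Inform.}, 195(1--4). arXiv:2212.10931.

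\bibitem{kao}
Tobias Kapp\'e, Paul Brunet, Jurriaan Rot, Alexandra Silva, Jana Wagemaker, and
Fabio Zanasi.
Kleene algebra with observations.
In \emph{CONCUR}, pages 41:1--41:16, 2019.

\bibitem{ckao}
Tobias Kapp\'e, Paul Brunet, Alexandra Silva, Jana Wagemaker, and Fabio Zanasi.
Concurrent Kleene algebra with observations: from hypotheses to completeness.
In \emph{FoSSaCS}, 2020. arXiv:2002.09682.

\bibitem{cka}
Tobias Kapp\'e, Paul Brunet, Alexandra Silva, and Fabio Zanasi.
Concurrent Kleene algebra: Free model and completeness.
In \emph{ESOP}, pages 856--882, 2018.

\bibitem{kozen}
Dexter Kozen.
A completeness theorem for Kleene algebras and the algebra of regular events.
\emph{Inf. Comput.}, 110(2):366--390, 1994.

\bibitem{ls14}
Michael R. Laurence and Georg Struth.
Completeness theorems for bi-Kleene algebras and series-parallel rational pomset
languages.
In \emph{RAMiCS}, pages 65--82, 2014.

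\bibitem{ls17}
Michael R. Laurence and Georg Struth.
Completeness theorems for pomset languages and concurrent Kleene algebras, 2017.
arXiv:1705.05896.

\bibitem{lw}
Kamal Lodaya and Pascal Weil.
Series-parallel languages and the bounded-width property.
\emph{Theor. Comput. Sci.}, 237:347--380, 2000.

\bibitem{mpw}
Lukas Mulder, Damien Pous, and Jana Wagemaker.
Continuous algebras with hypotheses.
In \emph{CONCUR}, 2026. arXiv:2605.18450.

\bibitem{palka}
Ewa Palka.
On finite model property of the equational theory of Kleene algebras.
\emph{Fundam. Inform.}, 68(3):221--230, 2005.

\bibitem{prw}
Damien Pous, Jurriaan Rot, and Jana Wagemaker.
On tools for completeness of Kleene algebra with hypotheses.
\emph{Log. Methods Comput. Sci.}, 20(2):8:1--8:55, 2024.

\bibitem{pocka}
Jana Wagemaker, Paul Brunet, Simon Docherty, Tobias Kapp\'e, Jurriaan Rot, and
Alexandra Silva.
Partially observable concurrent Kleene algebra.
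In \emph{CONCUR}, pages 20:1--20:22, 2020.

\bibitem{cnetkat}
Jana Wagemaker, Nate Foster, Tobias Kapp\'e, Dexter Kozen, Jurriaan Rot, and
Alexandra Silva.
Concurrent NetKAT: Modeling and analyzing stateful, concurrent networks.
In \emph{ESOP}, 2022.

\end{thebibliography}

\appendix
\section{Omitted Proofs}\label{app:proofs}

Both arguments are standard, and are included to keep the paper self-contained.

\begin{proof}[of Lemma~\ref{lem:sound}]
Since $\SP$ is closed, closures of subsets of $\SP$ stay within $\SP$. We first
show that for $L, K \subseteq \SP$,
\begin{equation}\label{eq:nucleus}
  \cl{L} \circ \cl{K} \subseteq \cl{(L \circ K)} .
\end{equation}
Let $M = \cl{(L \circ K)}$ and $W \in \SP$. For a context $C$, the pomset
$W \circ C$ is a context with $(W \circ C)[U] = W \circ C[U]$. Hence
$\{U : W \circ U \in M\}$ is closed, and likewise so is
$\{U : U \circ W \in M\}$. For $W \in L$, the first set contains $K$ and thus
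$\cl{K}$. So for $W \in \cl{K}$, the second set contains $L$ and thus $\cl{L}$.
This proves~\eqref{eq:nucleus}.

Iterating~\eqref{eq:nucleus} gives $(\cl{L})^* \subseteq \cl{(L^*)}$, and clearly
$\cl{L} \cup \cl{K} \subseteq \cl{(L \cup K)}$. Closing the arguments of an
operator therefore does not change the closure of the result. So the relation
$\cl{\sem{e}} = \cl{\sem{f}}$ is a congruence on terms, and its associated order
is $\sem{e} \subseteq \cl{\sem{f}}$.

This congruence satisfies the semiring laws and the unfolding laws for the star,
which already hold for $\sem{-}$. It satisfies the hypotheses, by taking
$C = \bullet$ in the definition of closure. For the first fixpoint rule, let
$G = \cl{\sem{g}}$ and suppose that $\sem{e + f \cdot g} \subseteq G$. Then
$\sem{e} \subseteq G$, and $\sem{f} \cdot G \subseteq G$ by~\eqref{eq:nucleus}.
Hence $\sem{f}^n \cdot \sem{e} \subseteq G$ for all $n$, that is,
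$\sem{f^* \cdot e} \subseteq G$. The other rule is symmetric. As $\equiv$ is the
least congruence with these properties, the claim follows. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:matrix}]
Let $B$ initially be $A$ with $1$ added to each diagonal entry. This matrix
satisfies (ii) and the first two inequalities of (i). Call $B$ \emph{transitive
at $j$} if $B_{q,j} \cdot B_{j,r} \leqq B_{q,r}$ for all $q, r$. For each
$k \in Q$ in turn, put $t = B_{k,k}^*$ and replace $B$ by
\[
  B'_{q,r} = B_{q,r} + B_{q,k} \cdot t \cdot B_{k,r} .
\]
Entries only grow. Property (ii) is preserved, because
$B_{k,k} \cdot z_k \leqq z_k$ implies $t \cdot z_k \leqq z_k$ by a fixpoint rule.
The matrix $B'$ is transitive at $k$, since $B'_{q,k} \leqq B_{q,k} \cdot t$,
$B'_{k,r} \leqq t \cdot B_{k,r}$ and $t \cdot t \leqq t$. If $B$ was transitive at
$j$, then so is $B'$: expanding the product and using transitivity at $j$ in each
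of the four summands gives
\[
  B'_{q,j} \cdot B'_{j,r}
  \leqq B_{q,r} + B_{q,k} \cdot (t + t \cdot B_{k,k} \cdot t) \cdot B_{k,r}
  \leqq B'_{q,r} .
\]
The final matrix is thus transitive at every index, which completes (i). \qed
\end{proof}

\end{document}
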